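\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ft}{\tilde{f}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mcoocut}{\textsc{MinCoopCut}}

\newtheorem{prob}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Cooperative Graph Cuts -- Optimal Approximations and Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
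We study the minimum $(s,t)$-cut problem in which a nondecreasing submodular function gives the cost of a set of edges. For graphs with $n$ nodes, Jegelka and Bilmes ruled out polynomial-time approximation factors of $o(\sqrt{n/\log n})$, while their upper bounds are linear in $n$ on dense graphs. We close this gap with a randomized polynomial-time $O(\sqrt{n/\log n})$-approximation for all directed graphs. More generally, for every $\alpha$ above a constant multiple of $\log^2 n$, we show that the time and the number of queries needed for an $\alpha$-approximation are $\exp(\Theta(n/\alpha^2))$, up to polynomial factors. We also obtain a deterministic $6\sqrt{n}$-approximation. Both algorithms improve the factor $O(n^{2/3})$ known for the special case of label cuts.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a classical minimum cut, each edge is paid for separately. Many applications call for discounts between edges. In image segmentation, a long boundary should be cheap if it looks the same everywhere, and in network security one countermeasure may block many transitions of an attack graph. \citet{jb17} unified such models as \emph{cooperative cuts}, whose cost is a submodular function of the set of cut edges. In this paper we determine how well cooperative cuts can be approximated.

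\subsection{Minimum Cooperative Cut}

A function $f: 2^\Es \to \R_+$ is \emph{submodular} if $f(A)+f(B) \geq f(A\cup B)+f(A \cap B)$ for all $A,B \subseteq \Es$. We call $f$ a \emph{cost function} if it is also nondecreasing and $f(\emptyset)=0$. An $(s,t)$-\emph{cut} is a set of edges that meets every path from $s$ to $t$.

\begin{prob}[\mcoocut]
The input is a directed graph $\Gs=(\Vs,\Es)$ with $n$ nodes and $m$ edges, two nodes $s,t$, and a value oracle for a cost function $f$ on $\Es$. The task is to minimize $f(C)$ over all $(s,t)$-cuts $C$.
\end{prob}

We allow parallel edges. The undirected problem is included: replace each edge by two opposite copies, and charge a set of copies the cost of the underlying edges.

\subsection{Relation to the literature}\label{sec:lit}

\citet[Theorem~1]{jb17} proved that no polynomial-time algorithm approximates \mcoocut{} within $o(\sqrt{n/\log n})$. Their algorithms achieve the factors $O(\sqrt{m}\log m)$ (using \citet{ghim09}), $n/2$, and the length of a longest $(s,t)$-path. On dense graphs all of these can be $\Omega(n)$, and they left open how much of this gap is inherent. Refinements are known for functions of bounded curvature \citep{ijb13}, but we know of no earlier sublinear bound for general graphs and cost functions. For shortest paths and spanning trees with submodular costs, the right exponents of $n$ are $2/3$ and $1$ \citep{gktw09}.

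Better bounds exist for \textsc{Minimum Label Cut}, where one pays for the labels that appear in the cut. This problem has an $O(\sqrt{m})$-approximation \citep{zctz11}. On simple graphs it has an $O(n^{2/3})$-approximation, both for unit label costs \citep{rkk06,tz12,dhkm16} and for arbitrary ones \citep{zhang20}. These algorithms first make $s$ and $t$ far apart and then cut a thin layer of nodes. The exponent $2/3$ arises because a layer with $w$ nodes may contain about $w^2$ edges. Our rounding has the same two stages, but the cost of our layers is linear in $w$. Table~\ref{tab:bounds} compares the bounds.

\begin{table}
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|}
\hline
Setting & Factor & Reference\\ \hline
general, lower bound & $\Omega(\sqrt{n/\log n})$ & \citet{jb17}\\
general & $\min\{n/2,\,O(\sqrt m\log m)\}$ & \citet{jb17}\\
label cuts & $O(\sqrt m)$ & \citet{zctz11}\\
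label cuts & $O(n^{2/3})$ & \citet{zhang20}\\ \hline
general, deterministic & $6\sqrt n$ & Theorem~\ref{thm:det}\\
general, randomized & $O(\sqrt{n/\log n})$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Polynomial-time approximation factors for cooperative cuts.}
\label{tab:bounds}
\end{table}

Several of our tools come from elsewhere. The relaxation is a fragment of the hierarchy of \citet{sa90}. Its analysis uses the standard inequality between trace, rank and Frobenius norm (see \citet{alon09}). The ellipsoid method is used in the round-or-cut manner of \citet{cflp00}, which \citet{rz26} recently applied to submodular orienteering. \citet{sf11} gained a factor $\sqrt{\log n}$ in other submodular problems from random events of inverse polynomial probability; see also \citet{as26}. Extending a partial solution at random is familiar from exact exponential algorithms \citep{fgls19}.

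\subsection{Summary of main contributions}

\begin{itemize}
\item We give a randomized polynomial-time $O(\sqrt{n/\log n})$-approximation for \mcoocut{} (Theorem~\ref{thm:main}). The best achievable factor is therefore $\Theta(\sqrt{n/\log n})$.
\item We extend this to a tradeoff. For $\alpha$ at least a constant times $\log^2 n$, an $\alpha$-approximation can be found in time $\exp(O(n/\alpha^2))$ times a polynomial (Theorem~\ref{thm:tradeoff}), and it requires $\exp(\Omega(n/\alpha^2))$ queries (Theorem~\ref{thm:lower}).
\item We formulate a convex relaxation with integrality gap at most $\sqrt{32n}$, which yields a deterministic $6\sqrt n$-approximation (Theorem~\ref{thm:det}). The relaxation of \citet{jb17} has gap $n-1$.
\end{itemize}

Section~\ref{sec:lower} contains the lower bound, Section~\ref{sec:relax} the relaxation, and Section~\ref{sec:algo} the randomized algorithm. Section~\ref{sec:special} treats label cuts and multi-way cuts.

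\subsection{Notation and technical preliminaries}\label{sec:prelim}

For $S \subseteq \Vs$, let $\delta^+(S)$ be the set of edges leaving $S$. Since $f$ is nondecreasing, there is an optimal cut of the form $C^*=\delta^+(S^*)$ with $s \in S^*$, $t\notin S^*$. For $x \in \R^\Vs$ and an edge $e=(u,v)$ we write $\nabla_e x = x(u)-x(v)$. For $z\in\R^\Es$ we write $z(A)=\sum_{e\in A}z(e)$, and $\chi_A$ is the indicator vector of $A$. For $Q \subseteq \Es$, the \emph{marginal cost} $f(A\mid Q) = f(A \cup Q)-f(Q)$ is a cost function of $A$, and it is at most $f(A)$.

The values of $f$ are rational, and ``polynomial'' means polynomial in $n$, $m$ and a bound on their encoding length. Randomized algorithms may sample from explicitly given rational distributions.

\paragraph{The Lov\'asz extension.}
For a cost function $g$, let $\Ps(g)=\{z \in \R_+^\Es : z(A) \leq g(A) \text{ for all } A \subseteq \Es\}$. The Lov\'asz extension of $g$ satisfies
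\begin{equation}\label{eq:lovasz}
\gt(y) = \max_{z \in \Ps(g)} z^\top y \qquad \text{for } y \in \R_+^\Es,
\end{equation}
and the greedy algorithm finds a maximizer whose entries are marginal costs \citep{edmonds70,lo83}. The extension is nondecreasing, subadditive and positively homogeneous, $\gt(\chi_A)=g(A)$, and $g \leq f$ implies $\gt \leq \ft$. In particular,
\begin{equation}\label{eq:level}
\tau\, g(\{e : y(e) \geq \tau\}) \leq \gt(y) \qquad\text{for all } \tau>0.
\end{equation}
For every set $A$, the greedy algorithm gives a vector $z \in \Ps(g)$ that vanishes outside $A$ and has $z(A)=g(A)$. We call it a \emph{greedy vector} of $A$.

\paragraph{The ellipsoid method.}
We use the following form of \citet[Theorem~6.4.1]{gls88}. It follows by applying that theorem to the polyhedron defined by the inequalities returned during the run.

\begin{proposition}\label{prop:ellipsoid}
Suppose that a procedure, given a rational point in $\R^N$, either accepts the point or returns a linear inequality of encoding length at most $\varphi$ that the point violates. With a number of calls and additional time polynomial in $N$ and $\varphi$, one can find either an accepted point or a set of returned inequalities that have no common solution.
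\end{proposition}

\paragraph{Electrical flows.}
Consider a graph with at most $n$ nodes, signed edge-node incidence matrix $D$, and positive edge weights $c$. Its \emph{transfer impedance matrix} $\Pi$ is the orthogonal projector onto the column space of $\diag(c)^{1/2}D$. Let $\Lambda_n\geq 1$ be the supremum, over all such graphs, of the spectral norm of the matrix $|\Pi|$ of absolute values of the entries.

\begin{proposition}[\citealp{srs18}, Theorem~1.5]\label{prop:srs}
$\Lambda_n = O(\log^2 n)$.
\end{proposition}

Disconnected graphs and parallel edges are covered as well.\footnote{The matrix $\Pi$ is block diagonal over components. If $\Pi'$ belongs to the graph in which parallel edges are merged and their weights added, then $|\Pi|=J^\top|\Pi'|J$. Here $J$ has the entry $\sqrt{c(e)/c(P)}$ for each edge $e$ in a parallel class $P$, so its rows are orthonormal.} We need Proposition~\ref{prop:srs} only for factors $\alpha=O(n^{1/3})$. The polynomial-time results do not depend on it.

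\paragraph{Scaling.}
We may assume that there is an $(s,t)$-path. The value $B_0=\min_C\max_{e \in C}f(\{e\})$, with $C$ ranging over all cuts, can be found by sorting the edges, and $B_0 \leq f(C^*)\leq mB_0$. If $B_0=0$, the edges of cost zero form an optimal cut. Otherwise we run our algorithms on $f/B$ for $B=1.05^iB_0$, $0 \leq i \leq \lceil\log_{1.05}m\rceil$, and keep the cheapest cut. A run is skipped if the relaxation of Section~\ref{sec:relax} is infeasible. The analysis considers a run in which, after scaling,
\begin{equation}\label{eq:scale}
1/1.05 \leq f(C^*) \leq 1.
\end{equation}

\section{Complexity and lower bounds}\label{sec:lower}

We first state the bound that our algorithm will match. The construction is that of \citet{jb17}, which builds on \citet{ghim09} and \citet{sf11}. We only choose the parameters so that they apply to every factor $\alpha$.

\begin{theorem}\label{thm:lower}
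Let $1 \leq \alpha \leq n/28$ be rational. For every randomized algorithm that makes at most $N$ queries, there is an instance with $n$ nodes on which it returns an $\alpha$-approximate cut with probability at most $(N+1)\exp(-n/(96\alpha^2))$.
\end{theorem}

\begin{proof}
Let $k=\lceil 12\alpha\rceil$ and $\ell=\lfloor (n-2)/(k-1)\rfloor$. Then $\ell\geq (n-2)/(12\alpha)-1 \geq n/(24\alpha)$. Join $s$ to $t$ by $\ell$ internally disjoint paths with $k$ edges each, and leave the remaining nodes isolated. Let $R$ consist of one uniformly random edge from each path, chosen independently. With $\beta=\ell/(2\alpha)$, define the cost functions
\[
h(A)=\min\{|A|,\ell\}, \qquad f_R(A)=\min\big\{|A\setminus R|+\min\{|A\cap R|,\beta\},\ \ell\big\}.
\]
Fix a set $A$ and a subset $A'\subseteq A$ of size $h(A)$. If $|A'\cap R|\leq\beta$, then $h(A)\geq f_R(A)\geq f_R(A')=h(A)$. The size $|A'\cap R|$ is a sum of independent indicators with total mean at most $\ell/k\leq\beta/6$. Therefore
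\[
\Pr[f_R(A)\neq h(A)] \leq 2^{-\beta}\,\E\big[2^{|A'\cap R|}\big] \leq 2^{-\beta}\exp(\beta/6)\leq \exp(-\beta/2).
\]
Fix the random bits of the algorithm and run it on $h$. With probability at least $1-(N+1)\exp(-\beta/2)$, the functions $f_R$ and $h$ agree on all queries of this run and on its output $C$. The run on $f_R$ then also returns $C$. Every cut has at least $\ell$ edges, so $f_R(C)=\ell=2\alpha f_R(R)$, and $C$ is not $\alpha$-approximate. Since $\beta/2\geq n/(96\alpha^2)$, averaging over the random bits and then fixing $R$ proves the theorem.
\end{proof}

For $\alpha=o(\sqrt{n/\log n})$, constant success probability thus requires $n^{\omega(1)}$ queries. This is the lower bound of \citet{jb17}.

\section{A lifted relaxation}\label{sec:relax}

The usual relaxation has node potentials $x$ and edge lengths $y$, and it bounds the cost $\ft(y)$. We add variables that describe the cut \emph{conditioned} on the endpoints of an edge $b$ being separated. Let $\Xs$ be the set of all points $\omega=(x,y,d,\phi,r)$ with
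\[
x\in[0,1]^\Vs,\quad y,d\in[0,1]^\Es,\quad \phi_e\in[0,1]^\Vs,\quad r_b\in[0,1]^\Es \qquad (e,b \in\Es)
\]
that satisfy, for all $e,b\in\Es$,
\begin{align}
& x(s)=1,\quad x(t)=0, \label{eq:r1}\\
& y(e)\geq \nabla_e x,\quad d(e)=2y(e)-\nabla_e x, \label{eq:r2}\\
& \nabla_e\phi_e=y(e), \quad |\nabla_b\phi_e|\leq r_b(e)\leq d(b), \label{eq:r3}\\
& \ft(y)\leq 1,\quad \ft(r_b)\leq d(b). \label{eq:r4}
\end{align}
By \eqref{eq:lovasz}, $\Xs$ is a polytope with a polynomial-time separation procedure.

Let $C=\delta^+(S)$ with $s\in S$, $t\notin S$ and $f(C)\leq1$. This cut defines a point $\omega^C\in\Xs$ by
\begin{equation}\label{eq:integral}
x=\chi_S,\quad y=\chi_C,\quad d(b)=|\nabla_b\chi_S|,\quad \phi_e=\chi_C(e)\,\chi_S,\quad r_b=d(b)\,\chi_C.
\end{equation}
Indeed, $\nabla_b\phi_e=\chi_C(e)\nabla_b\chi_S$ gives \eqref{eq:r3}, and $\ft(r_b)=d(b)f(C)$ gives \eqref{eq:r4}. The remaining constraints are immediate.

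For $\omega\in\Xs$ and $d(b)>0$ we write
\[
q_b=r_b/d(b)\in[0,1]^\Es, \qquad\text{so that}\qquad \ft(q_b)\leq1.
\]
One may think of $q_b(e)$ as the probability that $e$ is cut, given that the endpoints of $b$ are separated. We call an edge $e$ \emph{forward} if $\nabla_ex>0$. By \eqref{eq:r2},
\begin{equation}\label{eq:forward}
0<y(e)\leq d(e)\leq 2y(e)\qquad\text{for every forward edge } e.
\end{equation}

\subsection{The cost of a layer}

The key property of $\Xs$ is that the forward edges within a node set $W$ cost $O(|W|)$, however many there are. The reason is that the vectors $(\nabla_b\phi_e)_b$ lie in a space of dimension at most $|W|$, while each of them has a large entry at $b=e$.

We state the bound in a form that also serves Section~\ref{sec:algo}. Fix $\omega\in\Xs$ and a cost function $g\leq f$. For $\epsilon\in[0,1]$ and $d(b)>0$, let
\[
\sigma_\epsilon(b)=\gt\big(q_b^2\cdot\mathbf 1[q_b\geq\epsilon]\big),
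\]
where the operations act entrywise. From $\gt(q_b)\leq1$ and $q_b\leq1$ we get
\begin{equation}\label{eq:sigma}
\sigma_0(b)\leq1 \qquad\text{and}\qquad \sigma_0(b)\leq\sigma_\epsilon(b)+\epsilon.
\end{equation}

\begin{lemma}\label{lem:layer}
Let $C$ be a nonempty set of forward edges with all endpoints in $W\subseteq\Vs$. Then
\begin{enumerate}
\item[(a)] $g(C)\leq 4|W|\max_{b\in C}\sigma_0(b)\leq 4|W|$;
\item[(b)] $g(C)\leq 16|W|\max_{b\in C}\sigma_\epsilon(b)$ whenever $\epsilon\leq 1/(4\Lambda_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $g(C)>0$. Let $z\in\Ps(g)$ be a greedy vector of $C$, and let $C'\subseteq C$ be its support. Define the $C'\times C'$ matrix
\[
M_{eb}=\sqrt{z(e)z(b)}\;\frac{\nabla_b\phi_e}{d(b)}.
\]
By \eqref{eq:r3} and \eqref{eq:forward},
\begin{equation}\label{eq:entries}
M_{ee}\geq z(e)/2 \qquad\text{and}\qquad |M_{eb}|\leq\sqrt{z(e)z(b)}\;q_b(e).
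\end{equation}
Let $D$ be the incidence matrix of the graph $(W,C')$, and let $\Pi$ be its transfer impedance matrix for the weights $c(b)=z(b)/d(b)^2$. Row $e$ of $M$ is the vector $\sqrt{z(e)}\diag(c)^{1/2}D\phi_e$, with $\phi_e$ restricted to $W$. It lies in the range of $\Pi$. Hence $M\Pi=M$, and since $\Pi$ is symmetric,
\begin{equation}\label{eq:trace}
g(C)/2\leq\tr M=\tr(M\Pi)=\sum_{e,b}M_{eb}\Pi_{eb}.
\end{equation}

Let $\sigma=\max_{b\in C}\sigma_\epsilon(b)$. We split the sum in \eqref{eq:trace} according to whether $q_b(e)\geq\epsilon$. For the large entries, \eqref{eq:entries} and \eqref{eq:lovasz} give
\[
\sum_{e,b:\,q_b(e)\geq\epsilon}M_{eb}^2\leq\sum_bz(b)\sum_{e:\,q_b(e)\geq\epsilon}z(e)q_b(e)^2\leq g(C)\,\sigma.
\]
Also $\sum_{e,b}\Pi_{eb}^2=\operatorname{rank}\Pi\leq|W|$. By Cauchy--Schwarz, the large entries contribute at most $\sqrt{|W|g(C)\sigma}$. If $\epsilon=0$ there are no other entries, and (a) follows with \eqref{eq:sigma}.

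The small entries contribute at most
\[
\epsilon\sum_{e,b}\sqrt{z(e)}\,|\Pi_{eb}|\,\sqrt{z(b)}\leq\epsilon\Lambda_n\,g(C).
\]
For $\epsilon\leq1/(4\Lambda_n)$ we obtain $g(C)/4\leq\sqrt{|W|g(C)\sigma}$, which is (b).
\end{proof}

\subsection{Integrality gap}\label{sec:gap}

For $\theta\in(0,1)$, the \emph{threshold cut} $C_\theta=\delta^+(\{v:x(v)>\theta\})$ is an $(s,t)$-cut that consists of forward edges. There are at most $n-1$ different threshold cuts, so the cheapest one is easy to find. For $\rho>0$ let
\[
W_\theta(\rho)=\{v:|x(v)-\theta|\leq\rho\}.
\]
An edge $e=(u,v)\in C_\theta$ satisfies $x(v)\leq\theta<x(u)\leq x(v)+y(e)$. If $y(e)\leq\rho$, both of its endpoints therefore lie in $W_\theta(\rho)$. For uniformly random $\theta$,
\begin{equation}\label{eq:window}
\E\,|W_\theta(\rho)|\leq2\rho n.
\end{equation}

\begin{theorem}\label{thm:det}
Every $\omega\in\Xs$ has a threshold cut of cost at most $\sqrt{32n}$. Consequently, \mcoocut{} has a deterministic polynomial-time $6\sqrt n$-approximation.
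\end{theorem}

\begin{proof}
Let $L=\sqrt{8n}$. By \eqref{eq:level} and \eqref{eq:r4}, the edges with $y(e)>1/L$ together cost at most $L$. By Lemma~\ref{lem:layer}(a) with $g=f$, the other edges of $C_\theta$ cost at most $4|W_\theta(1/L)|$. Hence $\E f(C_\theta)\leq L+8n/L=\sqrt{32n}$. Under \eqref{eq:scale} the polytope $\Xs$ is nonempty, and the ellipsoid method finds a point in it. Finally, $1.05\sqrt{32}<6$.
\end{proof}

\section{The optimal approximation algorithm}\label{sec:algo}

To go below $\sqrt n$, we first buy a random set $Q$ of edges and then round with respect to the marginal cost $g=f(\,\cdot\mid Q)$. By Lemma~\ref{lem:layer}, the rounding improves if the values $\sigma_\epsilon(b)$ are small. If one of them is large, then conditioning on $b$ predicts an expensive part of the cut, and this part is a good candidate for extending $Q$.

The algorithm has two parameters: a power of two $L\geq16$, which is the target cost up to a constant, and
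\[
K=\lceil 2^{13}n/L^2\rceil,
\]
which controls the success probability. We assume that
\begin{equation}\label{eq:regime}
L\geq16K\qquad\text{or}\qquad L\geq64\Lambda_n.
\end{equation}
Let $I=\log_2(L/16)$. We have not tried to optimize constants.

\subsection{Stable points}

Fix $Q\subseteq\Es$, the function $g=f(\,\cdot\mid Q)$, and a point $\omega\in\Xs$. To each edge $b$ with $d(b)>0$ and each $i\in\{0,\dots,I\}$ we associate
\begin{equation}\label{eq:test}
A=\{e:q_b(e)\geq2^{-i}\},\qquad k=\lfloor K2^{-i}g(A)\rfloor,\qquad \eta=2^{i+2}/L.
\end{equation}
Note that $\eta\leq1/4$. Also $k\leq K$, by \eqref{eq:level} and $\gt(q_b)\leq1$.

\begin{defn}
The point $\omega$ is \emph{stable} for $Q$ if, for all such pairs $(b,i)$,
\begin{equation}\label{eq:stable}
d(b)\,(2^k-1)\leq(1+\eta)^k-1.
\end{equation}
\end{defn}

Informally, buying $A$ is a bet. It multiplies a certain potential by $2^k$ with probability $d(b)$, and its price is a division by $(1+\eta)^k$. A point is stable if none of these bets is favorable. Stability can be checked in polynomial time, and \eqref{eq:stable} always holds when $k=0$.

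\subsection{Rounding}

\begin{lemma}\label{lem:round}
If $\omega\in\Xs$ is stable for $Q$, then it has a threshold cut with $f(C_\theta)\leq f(Q)+2L$.
\end{lemma}

\begin{proof}
Since $f(C_\theta)\leq f(Q)+g(C_\theta)$, it suffices to show $\E\,g(C_\theta)\leq2L$ for uniformly random $\theta$. As before, the edges with $y(e)>1/L$ cost at most $L$. We split the other edges of $C_\theta$ into the classes
\[
C_{\theta,j}=\{e\in C_\theta:\ 2^{-j-1}/L<y(e)\leq2^{-j}/L\},\qquad j=0,1,2,\dots
\]

Fix $b\in C_{\theta,j}$ and $i\in\{0,\dots,I\}$, and let $A=A_i$, $k$ and $\eta$ be as in \eqref{eq:test}. The function $\eta\mapsto(1+\eta)^k-1$ is convex and vanishes at zero, so it is at most $4\eta((5/4)^k-1)$ on $[0,1/4]$. If $k\geq1$, then \eqref{eq:forward} and \eqref{eq:stable} yield
\[
\frac{2^{-j-1}}{L}<d(b)\leq4\eta\,\frac{(5/4)^k-1}{2^k-1}\leq4\eta\,(5/8)^k\leq\frac{2^{i+4}}{L}\,2^{-k/2}.
\]
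Thus $k+1\leq2(i+j+5)$, and this also holds for $k=0$. By the definition of $k$,
\[
g(A_i)\leq2^{i+1}(i+j+5)/K.
\]
Let $\epsilon=2^{-I}=16/L$. Entrywise, $q_b^2\cdot\mathbf 1[q_b\geq\epsilon]\leq4\sum_{i=0}^I4^{-i}\chi_{A_i}$. Therefore
\begin{equation}\label{eq:sigmabound}
\sigma_\epsilon(b)\leq\frac8K\sum_{i\geq0}2^{-i}(i+j+5)=\frac{16(j+6)}{K}.
\end{equation}

We now apply Lemma~\ref{lem:layer} to $C_{\theta,j}$ with $W=W_\theta(2^{-j}/L)$. If $L\geq16K$, then $\epsilon\leq1/K$, and we use part (a) together with \eqref{eq:sigma}. If $L\geq64\Lambda_n$, then $\epsilon\leq1/(4\Lambda_n)$, and we use part (b). In both cases \eqref{eq:sigmabound} gives
\[
g(C_{\theta,j})\leq\frac{2^8(j+6)}{K}\,|W_\theta(2^{-j}/L)|.
\]
Taking expectations with \eqref{eq:window}, we conclude that
\[
\E\sum_{j\geq0}g(C_{\theta,j})\leq\frac{2^9n}{KL}\sum_{j\geq0}2^{-j}(j+6)=\frac{14\cdot2^9n}{KL}\leq L.
\]
The lemma follows by subadditivity of $g$.
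\end{proof}

\subsection{Randomized extension}

An unstable point suggests a bet that is favorable for that point, but the point may have nothing to do with the optimal cut. The next lemma shows that, if we fail to find a stable point, some mixture of the bets is favorable for \emph{all} cheap cuts simultaneously.

\begin{lemma}\label{lem:extend}
Let $\Xs\neq\emptyset$, $Q\subseteq\Es$ and $g=f(\,\cdot\mid Q)$. In polynomial time one can find either a point of $\Xs$ that is stable for $Q$, or an explicit distribution $\pi$ on sets $A\not\subseteq Q$ such that
\begin{equation}\label{eq:gain}
\E_{A\sim\pi}\exp\Big(Kg(A\cap C)-\frac KL\,g(A)\Big)\geq1
\end{equation}
for every $(s,t)$-cut $C=\delta^+(S)$ with $s\in S$, $t\notin S$ and $f(C)\leq1$.
\end{lemma}

\begin{proof}
Let $\omega\in\Xs$ violate \eqref{eq:stable} for a pair $(b,i)$, and let $A,k,\eta$ be as in \eqref{eq:test}. Then $k\geq1$, so $g(A)>0$ and $A\not\subseteq Q$. Let $z\in\Ps(g)$ be a greedy vector of $A$. Define an affine function of $\omega'=(x',y',d',\phi',r')$ by
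\[
\psi(\omega')=(1+\eta)^{-k}\Big[1-d'(b)+2^{k-1}\big(Kz^\top r'_b-(k-2)\,d'(b)\big)\Big].
\]
We claim that
\begin{equation}\label{eq:psi}
\psi(\omega)>1\qquad\text{and}\qquad\psi(\omega^C)\leq\exp\Big(Kg(A\cap C)-\frac KL\,g(A)\Big)
\end{equation}
for every cut $C$ as in the lemma.

For the first inequality, $r_b\geq2^{-i}d(b)$ on $A$, so $Kz^\top r_b\geq K2^{-i}g(A)\,d(b)\geq k\,d(b)$. The bracket in $\psi(\omega)$ is thus at least $1+d(b)(2^k-1)$. This exceeds $(1+\eta)^k$ because \eqref{eq:stable} fails.

For the second inequality, $K2^{-i}g(A)<k+1\leq2k$ implies $(K/L)g(A)\leq k\eta/2$. Since $\exp(\eta/2)\leq1+\eta$, we get
\[
0<(1+\eta)^{-k}\leq\exp\big(-(K/L)g(A)\big).
\]
It remains to bound the bracket at the point $\omega^C$ from \eqref{eq:integral}. Let $u=Kz(A\cap C)$, so that $0\leq u\leq Kg(A\cap C)$. If $d'(b)=0$, then $r'_b=0$ and the bracket is $1\leq\exp(u)$. If $d'(b)=1$, then $r'_b=\chi_C$ and the bracket is
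\[
2^{k-1}(u-k+2)\leq(1+u/k)^k\leq\exp(u),
\]
because the left side is the tangent at $u=k$ to the convex function in the middle. This proves \eqref{eq:psi}.

Now apply Proposition~\ref{prop:ellipsoid} to the following procedure. Given $\omega\notin\Xs$, it returns a violated defining inequality of $\Xs$. Given an unstable $\omega\in\Xs$, it returns the inequality $\psi\leq1$ constructed above. It accepts stable points. All returned inequalities have polynomial encoding length, since $k\leq K\leq 2^{13}n$ and greedy vectors consist of marginal costs.

If a point is accepted, we are done. Otherwise we obtain a polynomial number of inequalities without a common solution. Let $\psi_1\leq1,\dots,\psi_p\leq1$ be those that came from unstable points, and let $A_1,\dots,A_p$ be their sets. The others, together with the bounds $0\leq\omega\leq1$, define an explicit polytope $\Xs'\supseteq\Xs\neq\emptyset$. Hence $p\geq1$, and $\max_j\psi_j>1$ everywhere on $\Xs'$. By the minimax theorem there is a probability vector $\pi$ with $\sum_j\pi_j\psi_j\geq1$ on all of $\Xs'$, and linear programming finds one. We evaluate this inequality at $\omega^C\in\Xs'$. By \eqref{eq:psi}, choosing $A_j$ with probability $\pi_j$ gives \eqref{eq:gain}.
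\end{proof}

Algorithm~\ref{alg:main} repeats this step until it finds a stable point. Each extension enlarges $Q$, so there are at most $m$ extensions and the running time is polynomial.

\begin{algorithm}[t]
\caption{Randomized extension and rounding}\label{alg:main}
\begin{algorithmic}
\STATE \textbf{Input:} graph $\Gs$, nodes $s,t$, scaled cost function $f$ with $\Xs\neq\emptyset$, parameter $L$
\STATE $Q=\emptyset$
\WHILE{Lemma~\ref{lem:extend}, applied to $Q$, returns a distribution $\pi$}
\STATE draw $A\sim\pi$ and set $Q=Q\cup A$
\ENDWHILE
\STATE let $\omega$ be the stable point returned by Lemma~\ref{lem:extend}
\STATE return the threshold cut of $\omega$ with the smallest cost $f(C_\theta)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:success}
If $f(C^*)\leq1$ and \eqref{eq:regime} holds, then Algorithm~\ref{alg:main} returns a cut of cost at most $4L$ with probability at least $\frac12\exp(-K)$.
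\end{lemma}

\begin{proof}
Consider the potential
\[
Z(Q)=\exp\Big(-Kf(C^*\mid Q)-\frac KL\,f(Q)\Big).
\]
With $g=f(\,\cdot\mid Q)$ we have $f(Q\cup A)=f(Q)+g(A)$ and, by submodularity,
\[
f(C^*\mid Q)-f(C^*\mid Q\cup A)=g(C^*)+g(A)-g(C^*\cup A)\geq g(A\cap C^*).
\]
So \eqref{eq:gain} implies $\E_{A\sim\pi}Z(Q\cup A)\geq Z(Q)$. The number of extensions is bounded, and hence the final set $Q$ satisfies $\E\,Z(Q)\geq Z(\emptyset)\geq\exp(-K)$. On the other hand, $Z(Q)\leq1$ always holds, and $Z(Q)\leq\exp(-2K)$ if $f(Q)>2L$. Therefore
\[
\Pr[f(Q)\leq2L]\geq\exp(-K)-\exp(-2K)\geq\tfrac12\exp(-K).
\]
In this event, Lemma~\ref{lem:round} bounds the cost of the returned cut by $4L$.
\end{proof}

\subsection{Approximation bounds}

\begin{theorem}\label{thm:tradeoff}
There is a randomized polynomial-time algorithm for \mcoocut{} that, given $\alpha$ with $2^{10}\min\{n^{1/3},\Lambda_n\}\leq\alpha\leq n$, returns an $\alpha$-approximate cut with probability at least
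\[
\tfrac16\exp(-2^{21}n/\alpha^2).
\]
In particular, there is a constant $c$ such that this holds whenever $c\log^2n\leq\alpha\leq n$.
\end{theorem}

\begin{proof}
Let $L$ be the largest power of two with $L\leq\alpha/8$. Then $L>\alpha/16$ and $K\leq2^{21}n/\alpha^2+1$. If $\alpha\geq2^{10}\Lambda_n$, then $L\geq64\Lambda_n$. If $\alpha\geq2^{10}n^{1/3}$, then $L\geq64n^{1/3}$, and so $16K\leq2^{17}n/L^2+16\leq L$. Thus \eqref{eq:regime} holds.

In the run that satisfies \eqref{eq:scale}, Lemma~\ref{lem:success} gives a cut of cost at most $4L\leq\alpha f(C^*)$. This happens with probability at least $\frac12\exp(-K)\geq\frac16\exp(-2^{21}n/\alpha^2)$. The last statement follows from Proposition~\ref{prop:srs}.
\end{proof}

Repeating the algorithm and keeping the cheapest cut gives an $\alpha$-approximation with high probability in time $\exp(O(n/\alpha^2))$ times a polynomial. For $c\log^2n\leq\alpha\leq n/28$, Theorem~\ref{thm:lower} shows that the exponent is optimal up to a constant factor. The polynomial-time case is our main result.

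\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, there is a randomized polynomial-time algorithm that, with probability at least $1-2^{-n}$, solves \mcoocut{} within a factor of $\max\{1,\varepsilon\sqrt{n/\log n}\}$. No polynomial-time algorithm achieves a factor of $o(\sqrt{n/\log n})$ with constant probability.
\end{theorem}

\begin{proof}
Let $\alpha=\lfloor\varepsilon\sqrt{n/\log n}\rfloor$. If $n$ exceeds a constant that depends on $\varepsilon$, then $2^{10}n^{1/3}\leq\alpha\leq n$, and the algorithm of Theorem~\ref{thm:tradeoff} succeeds with probability $p\geq\frac16 n^{-O(1/\varepsilon^2)}$. We run it $\lceil n/p\rceil$ times and return the cheapest cut. For smaller $n$ we enumerate all node sets. The second statement is the bound of \citet{jb17} and follows from Theorem~\ref{thm:lower}.
\end{proof}

\section{Label cuts and multi-way cuts}\label{sec:special}

\paragraph{Label cuts.}
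Here each label $a$ has a cost $c(a)\geq0$ and is attached to a set $S_a$ of edges. The cost of a cut $C$ is the total cost of the labels with $S_a\cap C\neq\emptyset$. This is a cost function in our sense, so Theorems~\ref{thm:det} and~\ref{thm:main} apply directly.

\begin{corollary}
Weighted \textsc{Minimum Label Cut}, in directed or undirected graphs with parallel edges allowed, has a deterministic $6\sqrt n$-approximation and a randomized $O(\sqrt{n/\log n})$-approximation.
\end{corollary}

After removing isolated nodes we have $n\leq2m$. The randomized bound is therefore $O(\sqrt{m/\log m})$, and it improves both $O(n^{2/3})$ and $O(\sqrt m)$.

\paragraph{Multi-way cuts.}
A multi-way cut meets every path between two different nodes from a set of $k$ terminals. For submodular costs, \citet{jb17} gave an $O(n\log k)$-approximation. The standard reduction to $O(\log k)$ two-terminal problems now gives a better factor.

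\begin{corollary}
Cooperative multi-way cut has a randomized polynomial-time $O(\sqrt{n/\log n}\,\log k)$-approximation.
\end{corollary}

\begin{proof}
Give the terminals distinct binary codes of length $\lceil\log_2k\rceil$. For each position and each bit value, merge the terminals with this value into $s$ and the other terminals into $t$, and discard loops. An optimal multi-way cut contains a feasible cut for each of these instances. Conversely, the union of any feasible cuts for all of them is a multi-way cut. We solve each instance by Theorem~\ref{thm:main}, repeating $O(\log k)$ times so that all instances succeed with high probability. Subadditivity of $f$ gives the bound.
\end{proof}

\section{Discussion}

The best polynomial-time approximation factor for \mcoocut{} is $\Theta(\sqrt{n/\log n})$. The disjoint paths of \citet{jb17} are thus the hardest instances up to a constant factor, and this remains true when superpolynomial time is allowed and $\alpha\geq c\log^2 n$. Dense graphs are no harder, because the lifted relaxation charges a layer for its nodes and not for its edges.

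\subsection{Open problems}

Our upper bound of $\exp(O(n/\alpha^2))$ does not cover $\alpha=o(\log^2n)$. A better bound on $\Lambda_n$ would extend the range accordingly, but we do not know the right dependence on $\alpha$ for constant factors. We also do not know whether a deterministic polynomial-time algorithm can achieve $o(\sqrt n)$. Finally, Theorem~\ref{thm:lower} relies on oracle access. For explicitly given costs such as label costs, the known hardness is subpolynomial \citep{zctz11}, and the right factor remains unknown.

\end{document}
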